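\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\yobs}{y^{\mathrm{obs}}}
\newcommand{\rdag}{\rho^{\dagger}}
\newcommand{\rhat}{\widehat{\rho}_{\alpha}}
\newcommand{\pint}{\int_{-\pi}^{\pi}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Uniqueness, Stability, and Convergence Rates
for the Reconstruction of Free-Electron Density Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Ropers and Hohage \cite{SRH} showed that the density matrix of a free electron
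is determined by its phase-resolved energy spectra. They also obtained stability
estimates and convergence rates from the theory of variational source conditions.
We prove their three theorems by a short argument which needs no result from
regularization theory. Uniqueness follows without computing the Fourier multiplier
of the forward operator. All error bounds follow by completing a square and
estimating one scalar integral. Two details of the H\"older estimates are false as
printed in \cite{SRH}; we give counterexamples and prove the corrected statements.
\end{abstract}

\noindent{\footnotesize Keywords: quantum state tomography, SQUIRRELS,
conditional stability, Tikhonov regularization, Bessel functions}

\section{Introduction}

A fast electron crossing an optical near field gains or loses a whole number of
photon energies \cite{BFZ}. Its state is therefore a density matrix on
$\ell^2(\Z)$, that is, a matrix $\rho=(\rho_{m,n})$ with $\rho\ge0$ and
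$\trace\rho=1$. The SQUIRRELS method of Priebe et al.\ \cite{Priebe} recovers
$\rho$ from energy spectra recorded after an interaction with a laser field of
adjustable phase $\theta$. This interaction is the unitary matrix
\[
U(\theta)_{l,n}=e^{\ii(l-n)\theta}J_{l-n}(2g),\qquad l,n\in\Z,
\]
where the $J_k$ are the Bessel functions and $g=|g_\omega|>0$ is the coupling
strength. The measurement is thus modelled by the operator
\begin{equation}\label{eq:T}
(T\rho)(l,\theta):=\bigl(U(\theta)\rho\,U(\theta)^*\bigr)_{l,l}
\end{equation}
from $\X:=\ell^2(\Z^2)$ to $\Y:=L^2(\Z\times[-\pi,\pi])$.

The inversion of $T$ was analyzed by Shi, Ropers and Hohage \cite{SRH}. They
compute a multiplication operator unitarily equivalent to $T$ and deduce
injectivity from the resulting formula. For the error bounds they study the
connected components of the sublevel sets of the multiplier and estimate the
associated projections by a Stieltjes integration by parts. They then verify three
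variational source conditions by a theorem of Hohage and Weidling \cite{HW} and
apply general convergence theorems. Later work on this problem \cite{JR,OH} develops
other reconstruction methods and refers to \cite{SRH} for uniqueness or
ill-posedness. We know of no other proof of the results of \cite{SRH}.

Our proof shortens both parts. For uniqueness we use only that $J_j(2g)$ decays
rapidly and is nonzero for large $|j|$. For the error bounds we integrate a
quadratic inequality between complex numbers. This replaces the sublevel sets, the
projections, the index functions and the general theorems. What remains is a single
integral, which is estimated by a change of scale.

Several ingredients are known. The diagonalization of $T$, the use of analyticity,
the $\ell^1$ bound on the diagonals of a density matrix, the separate treatment of
Bessel functions of large order, and the size of the cut-off for polynomial decay
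are taken from \cite{SRH}. That a spectrogram acts on each diagonal by convolution
is familiar in phase retrieval \cite{BE}, and injectivity criteria in terms of zero
sets are known for phase space observables \cite{KLSW}. The remainder term in our
Lemma~\ref{lem:square} is, up to a factor, the defect of the Tikhonov functional
studied by Hofmann, Kindermann and Math\'e \cite[Section~4.1]{HKM}, who also relate
it to variational source conditions. The simplification comes from estimating this
quantity directly. No result of these papers is assumed below.

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:unique} proves
uniqueness. Section~\ref{sec:rates} contains the proof of the error bounds, followed
by the counterexamples.

\section{Main results}\label{sec:main}

The following are Theorems 1--3 of \cite{SRH}, with the corrections explained in
Remark~\ref{rem:corr}. The first concerns exact data.

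\begin{theorem}[uniqueness]\label{th:1}
If $\rho\in\X$ and $T\rho=0$, then $\rho=0$.
\end{theorem}

Now let $\rdag$ be a density matrix, and let $\yobs\in\Y$ satisfy
$\|T\rdag-\yobs\|\le\delta$. For $\alpha>0$ let $\rhat$ be a minimizer of
\begin{equation}\label{eq:tikh}
\|T\rho-\yobs\|^2+\alpha\|\rho\|^2
\end{equation}
among all density matrices. (Any other constraint set containing $\rdag$ would do.)
Given $\tau>1$, we say that $\alpha$ obeys the discrepancy principle if
\begin{equation}\label{eq:disc}
\delta\le\|T\rhat-\yobs\|\le\tau\delta .
\end{equation}
As in \cite{SRH}, the existence of $\rhat$ and of such an $\alpha$ is not part of
the assertions. We put
\[
p_k:=\begin{cases}
\max\{|k|,1\}&\text{if }J_0(4g)J_1(4g)\ne0,\\
\max\{|k|,2\}&\text{if }J_0(4g)J_1(4g)=0 .
\end{cases}
\]

\begin{theorem}[band-limited matrices]\label{th:2}
Let $k_0\ge1$ be an integer and $p:=p_{k_0}$, so that $p=k_0$ unless $k_0=1$ and
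$J_0(4g)J_1(4g)=0$. Let $\rho^{(1)},\rho^{(2)},\rdag$ be density matrices whose
entries $\rho_{n+k,n}$ vanish for $|k|>k_0$. Then
\begin{equation}\label{eq:hstab}
\|\rho^{(1)}-\rho^{(2)}\|\le C\,\|T\rho^{(1)}-T\rho^{(2)}\|^{\frac1{1+2p}}
\end{equation}
with $C=C(k_0,g)$. If $\alpha\sim\delta^{4p/(1+2p)}$ or $\alpha$ obeys
\eqref{eq:disc}, then for all $\delta>0$
\begin{equation}\label{eq:hrate}
\|\rhat-\rdag\|\le C\,\delta^{\frac1{1+2p}},
\end{equation}
where $C$ depends in addition only on the constants implied by $\sim$ or on $\tau$.
\end{theorem}

\begin{theorem}[decaying diagonals]\label{th:3}
Let $C_\rho,\mu>0$ and $0<b<1$. Assume that the density matrices
$\rho^{(1)},\rho^{(2)},\rdag$ all satisfy the first, or all satisfy the second, of
the conditions
\begin{subequations}
\begin{align}
\sum_n|\rho_{n+k,n}|&\le C_\rho|k|^{-\frac12-2\mu}&&\text{for all }k\ne0,\label{eq:pol}\\
\sum_n|\rho_{n+k,n}|&\le C_\rho b^{|k|}&&\text{for all }k\ne0.\label{eq:exp}
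\end{align}
\end{subequations}
Put $\Phi(0):=0$, and for $0<\delta<1$ and $L:=\log(1/\delta)$ put
\[
\Phi(\delta):=\begin{cases}
C\bigl(L/\log(e+L)\bigr)^{-2\mu}&\text{under \eqref{eq:pol}},\\[2pt]
C\exp\bigl(-\sqrt{L\log(1/b)}\,\bigr)&\text{under \eqref{eq:exp}}.
\end{cases}
\]
For a suitable $C$ depending only on $C_\rho$, $g$, and $\mu$ or $b$, we have
\[
\|\rho^{(1)}-\rho^{(2)}\|\le\Phi\bigl(\|T\rho^{(1)}-T\rho^{(2)}\|\bigr),
\qquad
\|\rhat-\rdag\|\le(1+\tau)\Phi(\delta),
\]
provided the argument of $\Phi$ is less than $1$ and, in the second bound, $\alpha$
obeys \eqref{eq:disc}.
\end{theorem}

\begin{rem}\label{rem:corr}
Apart from wider ranges of $\delta$ and the factor $1+\tau$ in place of $2(1+\tau)$,
these statements differ from those in the arXiv version of \cite{SRH} in three
places.
\begin{enumerate}
\item Theorem~2 is stated there with $p=k_0$ in all cases. This is false if $k_0=1$
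and $J_0(4g)J_1(4g)=0$, by Proposition~\ref{prop:counter}(a). The multiplier then
has a double zero at $\pm\pi$, which \cite[Lemma~4.6]{SRH} counts as simple.
\item The a-priori rule is printed there as $\alpha\sim\delta^{(2+2k_0)/(1+2k_0)}$.
For $p=1$ this is our rule. For $k_0\ge2$ it does not give \eqref{eq:hrate}, by
Proposition~\ref{prop:counter}(b). It appears to be a misprint, since the rule used
in the proof \cite[Proposition~4.2]{SRH} leads to the exponent $4k_0/(1+2k_0)$.
\item We write $\log(e+L)$ for $\log L$, because the printed $\Phi$ is not defined
for $\delta\ge1/e$. On every interval $(0,\delta_0]$ with $\delta_0<1/e$ the two
versions agree up to a bounded factor.
\end{enumerate}
\end{rem}

\section{Uniqueness}\label{sec:unique}

We use three textbook facts about the functions $J_k=(-1)^kJ_{-k}$
\cite[Chapter~II]{Watson}. The first two are the generating function and the power
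series:
\begin{gather}
\sum_{j\in\Z}J_j(x)e^{\ii jt}=e^{\ii x\sin t},\label{eq:gen}\\
J_k(x)=\frac{(x/2)^k}{k!}\Bigl(1+\sum_{j\ge1}
\frac{(-x^2/4)^j}{j!\,(k+1)\cdots(k+j)}\Bigr),\qquad k\ge0.\label{eq:series}
\end{gather}
The third, needed only in Section~\ref{sec:rates}, is Bessel's equation
$x^2J_k''+xJ_k'+(x^2-k^2)J_k=0$. The sum in \eqref{eq:series} has modulus at most
$e^{x^2/4}/(k+1)$. Hence there is $K=K(g)\ge2$ such that
\begin{equation}\label{eq:large}
\frac12\,\frac{|x/2|^k}{k!}\le|J_{\pm k}(x)|\le\frac32\,\frac{|x/2|^k}{k!}
\qquad\text{for }k\ge K,\ x\in[-4g,4g].
\end{equation}

Put $u_j:=J_j(2g)$ and $w_k(j):=u_ju_{j-k}$, and let $d_k(n):=\rho_{n+k,n}$ be the
$k$-th diagonal of $\rho\in\X$. The sequence $u$ is real and absolutely summable,
and $\sum_ju_j^2=1$ by \eqref{eq:gen}. We introduce the Fourier series
\[
f_k(\varphi):=\frac1{\sqrt{2\pi}}\sum_nd_k(n)e^{\ii n\varphi},\qquad
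m_k(\varphi):=\sqrt{2\pi}\sum_jw_k(j)e^{\ii j\varphi}.
\]

\begin{lemma}\label{lem:norms}
For all $\rho\in\X$,
\begin{equation}\label{eq:norms}
\|\rho\|^2=\sum_{k\in\Z}\pint|f_k|^2\,d\varphi,\qquad
\|T\rho\|^2=\sum_{k\in\Z}\pint|m_k|^2|f_k|^2\,d\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is Parseval's. Sorting the absolutely convergent sum in
\eqref{eq:T} by diagonals gives
\[
(T\rho)(l,\theta)=\sum_{k,n}e^{-\ii k\theta}u_{l-n-k}\,\rho_{n+k,n}\,u_{l-n}
=\sum_ke^{-\ii k\theta}(w_k*d_k)(l).
\]
Now apply Parseval's identity in $\theta$ and then in $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By \eqref{eq:large} we have $0<|w_k(j)|\le\frac32g^{|j|}/|j|!$ for all large $|j|$.
So $m_k$ is entire and not identically zero, and it has only finitely many zeros in
$[-\pi,\pi]$. If $T\rho=0$, then \eqref{eq:norms} shows that every $f_k$ vanishes
almost everywhere, and hence that $\rho=0$.
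\end{proof}

\section{Stability and convergence rates}\label{sec:rates}

\subsection{Basic inequality}

\begin{lemma}\label{lem:square}
Let $\rho,\sigma\in\X$ and $\lambda>0$, and let $f_k$ be the Fourier series
associated with $\rho$. Then
\[
\frac12\|\sigma-\rho\|^2\le\|\sigma\|^2-\|\rho\|^2+\frac{\|T\sigma-T\rho\|^2}{\lambda}
+2\sum_{k\in\Z}\pint\frac{\lambda\,|f_k|^2}{\lambda+|m_k|^2}\,d\varphi .
\]
\end{lemma}

\begin{proof}
For $z,v\in\mathbb{C}$ and $s\ge0$ we have
\[
|z+v|^2-|z|^2+s|v|^2+\frac{2|z|^2}{1+s}
=\frac{1+s}2\Bigl(|v|^2+\Bigl|v+\frac{2z}{1+s}\Bigr|^2\Bigr)\ge\frac12|v|^2 .
\]
Take $z=f_k(\varphi)$, let $z+v$ be the corresponding value for $\sigma$, and put
$s=|m_k(\varphi)|^2/\lambda$. Integrate over $\varphi$, sum over $k$, and use
\eqref{eq:norms}.
\end{proof}

\subsection{An integral estimate for the multipliers}

\begin{lemma}\label{lem:int}
There is $C=C(g)$ such that for all $k\in\Z$ and $\lambda>0$
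\[
\pint\frac{\lambda}{\lambda+|m_k|^2}\,d\varphi
\le C\min\bigl\{1,\;p_k\lambda^{1/(2p_k)}\bigr\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gen},
\[
\sum_k\frac{m_k(\varphi)}{\sqrt{2\pi}}e^{\ii kt}
=e^{2\ii g\sin(t+\varphi)}e^{-2\ii g\sin t}
=\exp\Bigl(4\ii g\sin\frac\varphi2\,\sin\Bigl(t+\frac{\varphi+\pi}2\Bigr)\Bigr).
\]
Expanding the right side by \eqref{eq:gen} and comparing coefficients gives a case
of Graf's addition formula:
\begin{equation}\label{eq:graf}
|m_k(\varphi)|=\sqrt{2\pi}\,\bigl|J_k\bigl(4g\sin\tfrac\varphi2\bigr)\bigr| .
\end{equation}
In particular we may assume $k\ge0$.

The function $J_k$ vanishes to order $k$ at $0$. Its other zeros are simple, by
uniqueness for the initial value problem of Bessel's equation. So $m_k$ vanishes to
order $k$ at $0$, its other zeros in $(-\pi,\pi)$ are simple, and it vanishes at
$\pm\pi$ only if $J_k(4g)=0$, in which case the order is $2$. None of these orders
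exceeds $p_k$.

Let $Z$ be the finite set of zeros of $m_0m_1\cdots m_{K-1}$ in $[-\pi,\pi]$. It
contains $0$. We claim that there is $c>0$, independent of $k$, such that
\begin{equation}\label{eq:lower}
|m_k(\varphi)|\ge\Bigl(\frac{c\,\dist(\varphi,Z)}{p_k}\Bigr)^{p_k},
\qquad\varphi\in[-\pi,\pi].
\end{equation}
For each of the finitely many $k<K$, the quotient
$\dist(\varphi,Z)^{p_k}/|m_k(\varphi)|$ is bounded near every zero of $m_k$, and
hence on the whole interval. For $k\ge K$ we have $p_k=k$, and \eqref{eq:large}
together with $|\sin\frac\varphi2|\ge|\varphi|/\pi$ and $k!\le k^k$ gives
$|m_k(\varphi)|\ge(2g|\varphi|/(\pi k))^k$. This proves \eqref{eq:lower}.

It follows that the integral in the lemma is at most $\#Z$ times
\[
\int_\R\frac{\lambda\,ds}{\lambda+(cs/p_k)^{2p_k}}
=\frac{p_k\lambda^{1/(2p_k)}}c\int_\R\frac{dt}{1+t^{2p_k}}
\le\frac4c\,p_k\lambda^{1/(2p_k)} .
\]
It is also at most $2\pi$.
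\end{proof}

\subsection{Proofs of Theorems \ref{th:2} and \ref{th:3}}

Both theorems are special cases of the following bounds.

\begin{prop}\label{prop:all}
Suppose that the density matrices $\rho^{(1)},\rho^{(2)},\rdag$ satisfy
$\sum_n|\rho_{n+k,n}|\le a_k$ for all $k\in\Z$, and put
\[
E(\delta,\lambda):=\frac{\delta^2}\lambda
+\sum_{k\in\Z}a_k^2\min\bigl\{1,\;p_k\lambda^{1/(2p_k)}\bigr\}.
\]
Then, with $C=C(g)$ and for every $\lambda>0$,
\begin{align*}
\|\rho^{(1)}-\rho^{(2)}\|^2&\le C\,E\bigl(\|T\rho^{(1)}-T\rho^{(2)}\|,\lambda\bigr),\\
\|\rhat-\rdag\|^2&\le C(1+\tau)^2E(\delta,\lambda)&&\text{if $\alpha$ obeys \eqref{eq:disc}},\\
\|\rhat-\rdag\|^2&\le C\,E(\delta,2\alpha)&&\text{for every }\alpha>0 .
\end{align*}
\end{prop}

\begin{proof}
If $\rho$ is one of the three given matrices, then $|f_k|\le a_k$. By
Lemma~\ref{lem:int}, the last term in Lemma~\ref{lem:square} is then at most $C$
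times the sum in $E$. For the first bound, number the matrices so that
$\|\rho^{(1)}\|\le\|\rho^{(2)}\|$, and take $\sigma=\rho^{(1)}$, $\rho=\rho^{(2)}$.

For the other two take $\sigma=\rhat$, $\rho=\rdag$, and let $r:=\|T\rhat-\yobs\|$.
Minimality of $\rhat$ and the triangle inequality give
\[
\|\rhat\|^2-\|\rdag\|^2+\frac{\|T\rhat-T\rdag\|^2}\lambda
\le\frac{\delta^2-r^2}\alpha+\frac{(\delta+r)^2}\lambda .
\]
Under \eqref{eq:disc} the right side is at most $(1+\tau)^2\delta^2/\lambda$. For
$\lambda=2\alpha$ it is always at most $4\delta^2/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The principal $2\times2$ minors of a density matrix are nonnegative, so
$\sum_n|\rho_{n+k,n}|\le\sum_n\sqrt{\rho_{n,n}\rho_{n+k,n+k}}\le1$. We may therefore
take $a_k=1$ for $|k|\le k_0$ and $a_k=0$ otherwise. Since $p_k\le p$ for
$|k|\le k_0$, we obtain
\[
E(\delta,\lambda)\le\delta^2/\lambda+(2k_0+1)\,p\,\lambda^{1/(2p)}
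\qquad\text{for all }\lambda>0.
\]
For $\lambda\sim\delta^{4p/(1+2p)}$ this is at most $C\delta^{2/(1+2p)}$, and
Proposition~\ref{prop:all} gives all assertions. The case
$T\rho^{(1)}=T\rho^{(2)}$ is covered, here and below, by Theorem~\ref{th:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $a_0=1$, and for $k\ne0$ let $a_k$ be the right side of \eqref{eq:pol} or
\eqref{eq:exp}. We choose $\lambda=\delta^{3/2}$ in both cases. Then
$\delta^2/\lambda$ and the terms of $E$ with $|k|\le1$ are at most $C\delta^{3/8}$,
while the term with $k=2$ is at least $a_2^2\delta^{3/8}$. Hence
\[
E(\delta,\delta^{3/2})\le CS,\qquad
S:=\sum_{k\ge2}a_k^2\min\bigl\{1,\;ke^{-3L/(4k)}\bigr\}.
\]
By Proposition~\ref{prop:all} it suffices to bound $S$ by a multiple of
$\Phi(\delta)^2$.

Under \eqref{eq:pol} put $N:=3L/\bigl(4(1+4\mu)\log(e+L)\bigr)\le L$. For $k\le N$
we have $e^{-3L/(4k)}\le(e+L)^{-1-4\mu}\le N^{-1-4\mu}$ and $ka_k^2\le C_\rho^2$.
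The remaining $k$ satisfy $k-1\ge k/2>N/2$. Therefore
\[
S\le C_\rho^2\Bigl(N\cdot N^{-1-4\mu}+\int_{N/2}^\infty t^{-1-4\mu}\,dt\Bigr)
=CN^{-4\mu}.
\]

Under \eqref{eq:exp} put $\beta:=\log(1/b)$. Since
$\frac43\beta k+\frac{3L}{4k}\ge2\sqrt{\beta L}$,
\[
S\le C_\rho^2\sum_{k\ge2}ke^{-2\beta k-3L/(4k)}
\le C_\rho^2e^{-2\sqrt{\beta L}}\sum_{k\ge2}ke^{-2\beta k/3}
=Ce^{-2\sqrt{\beta L}}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:better}
Under \eqref{eq:exp} one may also take $\lambda=\delta^{2s}$ with any fixed
$s\in(0,1)$. Then $\delta^2/\lambda$ and the terms with $|k|\le1$ are bounded by
multiples of positive powers of $\delta$. For the other terms use
$2s\beta k+sL/k\ge2s\sqrt{2\beta L}$. So Theorem~\ref{th:3} also holds with
$\Phi(\delta)=C_s\exp(-s\sqrt{2\beta L})$, which is a better rate if $s>1/\sqrt2$.
\end{rem}

\subsection{Necessity of the corrections}

The proofs of the three theorems are now complete. It remains to justify the first
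two items of Remark~\ref{rem:corr}.

\begin{prop}\label{prop:counter}
Let $k_0$ and $p$ be as in Theorem~\ref{th:2}.
\begin{enumerate}
\item[(a)] The exponent $1/(1+2p)$ in \eqref{eq:hstab} cannot be increased.
\item[(b)] If $k_0\ge2$, then \eqref{eq:hrate} fails for the rule
$\alpha\sim\delta^{(2+2k_0)/(1+2k_0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $p=k_0$, put $k=k_0$ and $\varphi_0=0$. Otherwise choose $k\in\{0,1\}$ with
$J_k(4g)=0$ and put $\varphi_0=\pi$. In both cases $m_{\pm k}$ vanishes to order $p$
at $\varphi_0$. For even $N\ge2$ define a probability vector $\nu$ by
\[
V(\varphi):=\sum_n\nu_ne^{\ii n\varphi}
=\Bigl(\frac{1-e^{\ii N\varphi}}{N(1-e^{\ii\varphi})}\Bigr)^{2p}.
\]
Let $h$ be the real symmetric matrix with
$h_{n+k,n}=h_{n,n+k}=e^{\ii n\varphi_0}\nu_n$ and all other entries zero. Its trace
is $0$; for $k=0$ this is because $V(\pi)=0$. The vector $\nu$ has at most $2pN$
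nonzero entries, and $|V(\varphi)|\le\min\{1,\pi/|N\varphi|\}^{2p}$ on $[-\pi,\pi]$.
By the Cauchy--Schwarz inequality and \eqref{eq:norms},
\begin{equation}\label{eq:h}
\|h\|^2\ge\frac1{2pN},\qquad
\|Th\|^2\le C\pint\varphi^{2p}|V(\varphi)|^2\,d\varphi\le CN^{-1-2p}.
\end{equation}

(a) Let $D$ be the diagonal matrix of the row sums of $(|h_{m,n}|)$, so that
$\trace D\in\{1,2\}$. By diagonal dominance, $(D\pm h)/\trace D$ are density
matrices satisfying the band condition. Apply \eqref{eq:h} to their difference and
let $N\to\infty$.

(b) Here $p=k=k_0$ and $\varphi_0=0$. Let $\delta$ be so small that
$\alpha<\delta<1$, and let $N$ be the least positive even integer with
$N^{-2p}\le\alpha$. By \eqref{eq:norms}, $T^*T$ multiplies $f_j$ by $|m_j|^2$, which
is even in $j$ and in $\varphi$ by \eqref{eq:graf}. So $h':=\alpha^{-1}T^*Th$ is
real, symmetric and supported on the diagonals $\pm k$. Its $k$-th diagonal consists
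of the Fourier coefficients of
\[
\alpha^{-1}N^{-2p}(1-e^{\ii N\varphi})^{2p}\cdot
\frac{|m_k(\varphi)|^2}{(1-e^{\ii\varphi})^{2p}} .
\]
The last quotient is smooth, periodic and independent of $N$. Hence
$M:=\sum_{m,n}(|h_{m,n}|+|h'_{m,n}|)$ is bounded independently of $\alpha$.

Now let $D$ be the diagonal matrix of the row sums of $(|h_{m,n}|+|h'_{m,n}|)/M$,
and put $D':=T^*TD/(2\pi)$. The matrix $D'$ arises by convolving the diagonal of $D$
with the probability vector $w_0*w_0$. So it is diagonal with trace $1$, and
$D'\ge\eta D$ for $\eta:=\sum_ju_j^4>0$. With $\varepsilon:=\eta/M$, the matrices
\[
\sigma:=D'+\varepsilon h',\qquad\rdag:=\sigma+\varepsilon h
\]
are diagonally dominant, and hence are density matrices satisfying the band
condition.

Put $\yobs:=T\rdag+\alpha TD/(2\pi)$. Since $|m_0|\le\sqrt{2\pi}$ and $\|D\|\le1$,
we have $\|\yobs-T\rdag\|<\alpha<\delta$. Moreover
$T^*(\yobs-T\sigma)=\alpha\sigma$, so $\sigma$ is the unique minimizer of
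\eqref{eq:tikh} on all of $\X$. Thus $\rhat=\sigma$, and by \eqref{eq:h}
\[
\|\rhat-\rdag\|=\varepsilon\|h\|\ge c\,\alpha^{\frac1{4k_0}}
\sim\delta^{\frac{1+k_0}{2k_0}\cdot\frac1{1+2k_0}}
\]
with $c>0$ independent of $\delta$. As $1+k_0<2k_0$, this is incompatible with
\eqref{eq:hrate} for $\delta\to0$.
\end{proof}

\section{Conclusions}

The SQUIRRELS measurement convolves each diagonal of the density matrix with a
nonzero, rapidly decaying sequence, and this alone implies uniqueness. The
stability estimates and the convergence rates for both parameter choice rules are
governed by one explicit function, $E(\delta,\lambda)$. A-priori information enters
only through the bounds $a_k$ on the diagonals, so any other decay law requires only
the estimation of one series.

The argument also bears on the questions of optimality raised at the end of
\cite{SRH}. By Proposition~\ref{prop:counter}(a), positivity does not improve the
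H\"older exponent for band-limited matrices. By Remark~\ref{rem:better}, the
constant in the exponent of the rate stated there for exponential decay can be
improved. We have not proved lower bounds under the decay conditions of
Theorem~\ref{th:3}.

\end{document}
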